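\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\wREA}{\mathbf{wREA}}
\newcommand{\AMC}{\mathbf{AMC}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\WS}{\mathbf{WS}}
\newcommand{\UA}{\mathbf{UA}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\ext}{\mathrm{ext}}

\title{Regular sets and the existence property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

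\begin{abstract}
\noindent
Assuming that $\ZF$ is consistent, we show that constructive Zermelo-Fraenkel set theory with the regular extension axiom does not have the existence property, or even the weak existence property. The same is true for the axiom of multiple choice and for the presentation axiom, and each of these axioms also destroys the existence property of intuitionistic set theory formulated with Replacement.
\end{abstract}

\section{Introduction}

One expects a constructive existence proof to say which object it has found. For a set theory $T$ this expectation is made precise by the \emph{existence property}: whenever $T$ proves a sentence $\exists x \, \psi(x)$, there is a formula which, provably in $T$, defines a unique set, and this set provably satisfies $\psi$.

Whether a set theory has this property depends delicately on its axioms. Myhill \cite{myhill73} established it for $\IZF_R$, intuitionistic Zermelo-Fraenkel set theory with Replacement, and Friedman and \v{S}\v{c}edrov \cite{fs83} showed that relativised dependent choice may be added. The same authors proved that it fails for $\IZF$, the version with Collection \cite{fs85}. For Aczel's theory $\CZF$ the question was settled in the negative by Swan \cite{swan14}, whose counterexample comes from the Subset Collection axiom. If that axiom is replaced by Exponentiation or by Power Set, one obtains theories $\CZF_E$ and $\CZF_P$ for which Rathjen \cite{rathjen12} proved the \emph{weak} existence property: every existential theorem has a definable inhabited set of witnesses. (See \cite{rathjen23} for the passage from the weak to the full property.)

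For much of constructive mathematics, however, $\CZF$ is not enough, as one needs to know that inductively defined classes are sets. The standard system for this purpose is $\CZF + \REA$, where $\REA$ is Aczel's regular extension axiom \cite{aczel86}. An alternative is the theory $\CZF + \WS + \AMC$ of van den Berg and Moerdijk \cite{bm14}, which has W-types and an axiom of multiple choice. Rathjen proved that $\CZF + \REA$ has the disjunction and numerical existence properties \cite{rathjen05}, and he obtained the same for the presentation axiom $\PA$ \cite{rathjen08}. As far as we know, the existence property of $\CZF + \REA$ has remained open. Swan's theorem does not decide it, because a new axiom may supply the missing definitions, as Power Set does.

In this paper we show that $\CZF + \REA$ and $\CZF + \WS + \AMC$ fail to have even the weak existence property, provided $\ZF$ is consistent. For the first theory a counterexample is the sentence ``there is a regular set containing $\omega$''. The failure has nothing to do with Subset Collection, or indeed with Collection: it persists over $\CZF_E$, $\CZF_P$ and $\IZF_R$. Countable choice does provide a witness for this particular sentence, but with Baire space in place of $\omega$ the failure survives relativised dependent choice, the presentation axiom and, granted the corresponding large cardinals, inaccessible sets.

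The idea is to use Kripke models with two nodes. The upper node is classical, and this fixes the size of any definable set. At the lower node we arrange that $\omega$, or Baire space, has more elements than a set of that size can accommodate.

We formulate the results in Section 2. In Section 3 we construct the models, and in Section 4 we prove a lower bound for the size of regular sets in them. Section 5 completes the proofs by making two particular choices for the upper node. In Section 6 we compare our results and methods with earlier work, and Section 7 lists some questions that remain.

\section{Statement of the results}

We refer to \cite{ar01} for the axioms of $\CZF$. The theory $\IZF$ is based on intuitionistic logic and consists of Extensionality, Pairing, Union, Infinity, Power Set, and the schemes of Separation, Collection and Set Induction. It contains $\CZF$, $\CZF_E$, $\CZF_P$ and $\IZF_R$, and it proves the axiom $\WS$ that all W-types exist. We write $\TC(x)$ for the transitive closure of $x$ and $\omega^\omega$ for Baire space, the set of functions from $\omega$ to $\omega$.

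\begin{defi}
A theory $T$ has the \emph{weak existence property} if for every sentence $\exists x \, \psi(x)$ provable in $T$ there is a formula $\chi(y)$, with no free variables other than $y$, such that $T$ proves
\[ \exists ! y \, \chi(y) \ \land \ \forall y \, \big( \, \chi(y) \to \exists x \, (x \in y) \land (\forall x \in y) \, \psi(x) \, \big). \]
\end{defi}

Taking singletons, one sees that this follows from the existence property.

\begin{defi}
An inhabited transitive set $A$ is \emph{weakly regular} if for every $a \in A$ and every relation $R \subseteq a \times A$ which is total on $a$ there is a $b \in A$ with
\[ (\forall x \in a) \, (\exists y \in b) \, \langle x, y \rangle \in R. \]
It is \emph{regular} if $b$ can always be chosen so that, in addition,
\[ (\forall y \in b) \, (\exists x \in a) \, \langle x, y \rangle \in R. \]
A \emph{universe} is a regular set which contains $\omega$ and is closed under pairs, unions and power sets. The axioms $\wREA$, $\REA$ and $\UA$ say that every set is a subset of a weakly regular set, a regular set and a universe, respectively.
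\end{defi}

\begin{defi}
A \emph{cover} of $X$ is a surjection onto $X$. A set $W$ of covers of $X$ is \emph{weakly initial} if for every cover $q: Y \to X$ there are $p: Z \to X$ in $W$ and $h: Z \to Y$ with $qh = p$. The axiom $\AMC$, in the form of \cite{bm14} which is also known as WISC, says that every set has a weakly initial set of covers.

A set is \emph{projective} if all its covers have sections. The axiom $\PA$ says that every set has a cover with projective domain.
\end{defi}

If $p$ is a cover with projective domain, then $\{ p \}$ is weakly initial, so $\PA$ implies $\AMC$. The scheme $\RDC$ of relativised dependent choice says: if $\varphi(a)$ and $\forall x \, (\varphi(x) \to \exists y \, (\varphi(y) \land \psi(x, y)))$, then there is a function $f$ on $\omega$ with $f(0) = a$ such that $\varphi(f(n))$ and $\psi(f(n), f(n+1))$ for all $n$. All these principles are theorems of $\ZFC$, except for $\UA$, which holds if there are arbitrarily large inaccessible cardinals.

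It is convenient to have one word for the witnesses that these axioms provide.

\begin{defi}
A set $w$ is \emph{adequate} for $X$ if $w$ is a weakly regular set with $X \in w$, or $w$ is a weakly initial set of covers of $X$.
\end{defi}

Our main theorem says that an intuitionistic proof cannot place any bound on an adequate set, not even a bound whose existence is only known classically.

\begin{theo} \label{main}
Let $\varphi(w)$ be a formula with no free variables other than $w$.
\begin{enumerate}
\item If $\IZF + \REA + \AMC$ proves
\[ \exists w \, ( \, \varphi(w) \land w \mbox{ is adequate for } \omega \, ), \]
then $\ZFC$ proves that $\{ w : \varphi(w) \}$ is a proper class.
\item If $\IZF + \REA + \PA + \RDC$ proves
\[ \exists w \, ( \, \varphi(w) \land w \mbox{ is adequate for } \omega^\omega \, ), \]
then $\ZFC$ proves that $\{ w : \varphi(w) \}$ is a proper class.
\item The second statement remains true if we add $\UA$ to the first theory and the existence of arbitrarily large inaccessible cardinals to $\ZFC$.
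\end{enumerate}
\end{theo}

\begin{coro} \label{maincor}
Assume that $\ZF$ is consistent. Let $T$ be a subtheory of $\IZF + \REA + \PA + \RDC$ which proves that some set is adequate for $\omega^\omega$, or a subtheory of $\IZF + \REA + \AMC$ which proves that some set is adequate for $\omega$. Then $T$ does not have the weak existence property.
\end{coro}
\begin{proof}
Otherwise let $\chi(y)$ define an inhabited set of adequate sets, and let $\varphi(w)$ be $\exists y \, (\chi(y) \land w \in y)$. Since $T$ is contained in $\ZFC$, the latter proves that $\{ w : \varphi(w) \}$ is a set. By Theorem \ref{main} it also proves the opposite. So $\ZFC$, and hence $\ZF$, is inconsistent.
\end{proof}

In particular, the corollary applies to every theory obtained from one of
\[ \CZF, \quad \CZF_E, \quad \CZF_P, \quad \IZF_R \]
by adding at least one of $\wREA$, $\REA$, $\AMC$ and $\PA$, together with any selection from $\WS$, countable choice, dependent choice and $\RDC$. If $\ZFC$ is consistent with arbitrarily large inaccessibles, then the third part of the theorem allows us to put $\UA$ on the first of these two lists.

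\section{A Kripke model with two nodes}

In this section and the next we work in $\ZFC$. The language may contain an additional predicate, as long as it is allowed in the axiom schemes. Statements about classes are to be read schematically, one formula at a time.

\subsection{The construction}

Fix a class $N$ with a binary class relation $E$, and write $\ext(u) = \{ v \in N : v \mathrel{E} u \}$ for $u \in N$. We assume the following.
\begin{enumerate}
\item[(N1)] The structure $(N, E)$, with equality interpreted as identity, satisfies each axiom of $\ZFC$.
\item[(N2)] For every $u \in N$ the class $\ext(u)$ is a set.
\item[(N3)] For every cardinal $\mu$ there is a cardinal $\nu$ of $N$ such that every set $S \subseteq N$ with $|S| \leq \mu$ is included in $\ext(u)$ for some $u$ with $N \models |u| \leq \nu$.
\end{enumerate}
The relation $E$ need not be well-founded. A superscript $N$ indicates that an operation is performed in $(N, E)$.

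\begin{defi}
The class $K$ is defined by recursion on rank. It consists of the pairs $x = (x^\circ, \bar{x})$ such that $\bar{x} \in N$, $x^\circ$ is a set of elements of $K$, and $\bar{y} \mathrel{E} \bar{x}$ for all $y \in x^\circ$. For $x \in K$ we let $\tc(x)$ be the least set which includes $x^\circ$ and includes $y^\circ$ for each of its members $y$.
\end{defi}

Our Kripke model has $(N, E)$ at its upper node. At the lower node the domain is $K$, equality is identity, and $x \in y$ holds when $x \in y^\circ$. The transition map is $x \mapsto \bar{x}$. It preserves equality and membership, which is all that is needed for the soundness of intuitionistic logic with equality.

We write $\Vdash \varphi$ if $\varphi$ is forced at the lower node, and when we write $N \models \varphi$ it is understood that the transition map has been applied to the parameters. Thus $\bot$, $\land$, $\lor$ and $\exists$ are evaluated in $K$ as in a classical structure, while
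\begin{align*}
\Vdash \varphi \to \psi & \iff N \models \varphi \to \psi, \mbox{ and } \Vdash \varphi \mbox{ implies } \Vdash \psi, \\
\Vdash \forall x \, \varphi(x) & \iff N \models \forall x \, \varphi(x), \mbox{ and } \Vdash \varphi(x) \mbox{ for all } x \in K.
\end{align*}
As usual we have \emph{persistence}: $\Vdash \varphi$ implies $N \models \varphi$. Every axiom that we verify below is already true in $N$, so in each case only the condition at the lower node requires an argument.

\subsection{The axioms of IZF}

\begin{prop} \label{izf}
Every axiom of $\IZF$ is forced.
\end{prop}
\begin{proof}
Unwinding the clauses, $\Vdash \forall x \, (x \in a \leftrightarrow \varphi(x))$ holds precisely when
\[ a^\circ = \{ x \in K : \ \Vdash \varphi(x) \} \quad \mbox{and} \quad N \models \bar{a} = \{ x : \varphi(x) \}. \]
This gives Extensionality. It also shows that $\{ x : \varphi(x) \}$ is forced to be a set as soon as it is a set in $N$ and $\{ x \in K : \ \Vdash \varphi(x) \}$ is a set, for by persistence these two sets form an element of $K$. Pairing, Union and Separation follow at once. So does Power Set: if $\Vdash x \subseteq a$, then $x^\circ \subseteq a^\circ$ and $\bar{x} \in \ext(\Pow^N(\bar{a}))$, and by (N2) these $x$ form a set.

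For Infinity, put $\hat{n} = (\{ \hat{m} : m < n \}, n^N)$ and $\hat{\omega} = (\{ \hat{n} : n \in \omega \}, \omega^N)$. It is forced that the elements of $\hat{\omega}$ are exactly the empty set and the successors of elements of $\hat{\omega}$. In the presence of Set Induction this characterises the set of natural numbers.

For Set Induction, suppose $\Vdash \forall x \, ((\forall y \in x) \, \varphi(y) \to \varphi(x))$. Then $N \models \forall x \, \varphi(x)$. Hence, if $\Vdash \varphi(y)$ for all $y \in x^\circ$, then $\Vdash (\forall y \in x) \, \varphi(y)$ and so $\Vdash \varphi(x)$. By induction on rank, $\Vdash \varphi(x)$ for all $x \in K$.

For Collection, suppose $\Vdash (\forall x \in a) \, \exists y \, \varphi(x, y)$, and choose for each $x \in a^\circ$ an element $y_x \in K$ with $\Vdash \varphi(x, y_x)$. By (N3) and Collection in $N$ there is a $u \in N$ such that $\bar{y}_x \mathrel{E} u$ for all $x \in a^\circ$ and $N \models (\forall x \in \bar{a}) \, (\exists y \in u) \, \varphi(x, y)$. Then $(\{ y_x : x \in a^\circ \}, u)$ is the required set.
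\end{proof}

\begin{rema} \label{relations}
For $x, y \in K$ we write $\langle x, y \rangle$ for the unique element of $K$ which is forced to be their ordered pair. It determines $x$ and $y$, and its image in $N$ is $\langle \bar{x}, \bar{y} \rangle^N$. Consequently, a relation $R \subseteq a \times b$ in the model amounts to two components: an ordinary relation between $a^\circ$ and $b^\circ$, and a relation $\bar{R} \subseteq \bar{a} \times \bar{b}$ in $N$ which relates $\bar{x}$ to $\bar{y}$ whenever the first component relates $x$ to $y$. By the forcing clauses, $R$ is forced to be total, a function, or a surjection exactly when both components have the property in question. We will use this description freely.
\end{rema}

\subsection{Regular sets and covers}

\begin{prop} \label{rea}
$\REA$ is forced.
\end{prop}
\begin{proof}
Let $c \in K$ and let $\mu \geq |\tc(c)|$ be an infinite cardinal. Take $\nu$ as in (N3). Increasing $\nu$ if necessary, we may assume that it is infinite in $N$ and that $\bar{c} \mathrel{E} H$, where $H$ is the set, in the sense of $N$, of all sets whose transitive closure has size at most $\nu$. Define $A$ by
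\[ A^\circ = \{ x \in K : \bar{x} \mathrel{E} H \mbox{ and } |\tc(x)| \leq \mu \}, \qquad \bar{A} = H. \]
To see that $A^\circ$ is a set, note that an element $x$ of it is determined by the isomorphism type of the pointed graph on $\tc(x) \cup \{ x \}$ with edge relation $z \in y^\circ$, in which each vertex $y$ is labelled by $\bar{y}$. This graph has size at most $\mu$, and its labels lie in the set $\ext(H)$, because $H$ is transitive in $N$.

It is clearly forced that $A$ is transitive and contains $c$, and $H$ is regular in $N$. Suppose that $a \in A^\circ$ and that $R \subseteq a \times A$ is forced to be total. For each $x \in a^\circ$ choose $y_x \in A^\circ$ with $\langle x, y_x \rangle \in R^\circ$. There are at most $\mu$ of these, so the $\bar{y}_x$ all belong to some $u \in N$ of size at most $\nu$ in $N$. Inside $N$, choose an $\bar{R}$-successor for each element of $\bar{a}$, and let $v$ consist of these successors together with the elements of $u$ lying in the range of $\bar{R}$. Then $v$ is a subset of $H$ of size at most $\nu$, so $v \mathrel{E} H$. Hence
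\[ b = (\{ y_x : x \in a^\circ \}, v) \]
belongs to $A^\circ$, and both conditions in the definition of regularity are forced for it.
\end{proof}

\begin{prop} \label{amc}
$\AMC$ is forced.
\end{prop}
\begin{proof}
Let $X \in K$ and take $\nu$ as in (N3) for $\mu = |X^\circ|$. We may assume that in $N$ the cardinal $\nu$ is infinite and at least the size of $\bar{X}$. Put
\[ D = (\{ (\emptyset, \xi) : \xi \mathrel{E} \nu \}, \nu). \]
Inside the model, let $W$ be the set of the projections $Z \to X$, where $Z \subseteq X \times D$ is a total relation. In $N$ this set is weakly initial, since it is inhabited and all covers have sections.

Now let $q: Y \to X$ be forced to be a cover, and choose $y_x \in Y^\circ$ above each $x \in X^\circ$. In $N$ there is a subset $u \subseteq \bar{Y}$ of size at most $\nu$ which contains every $\bar{y}_x$ and is mapped onto $\bar{X}$ by $\bar{q}$. Let $e: u \to \nu$ be an injection in $N$, write $d_x = (\emptyset, e(\bar{y}_x))$, and put
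\[ Z = \big( \, \{ \langle x, d_x \rangle : x \in X^\circ \}, \ \{ \langle \bar{q}(v), e(v) \rangle : v \in u \}^N \, \big). \]
This is a total relation from $X$ to $D$. The two maps $\langle x, d_x \rangle \mapsto y_x$ and $\langle t, \xi \rangle \mapsto e^{-1}(\xi)$ are the components of a function $h: Z \to Y$, and $qh$ is the projection.
\end{proof}

\section{A lower bound for adequate sets}

The sets constructed in the last two proofs are large at the upper node, their size there being governed by the number of elements at the lower node. The following lemma shows that this cannot be avoided.

\begin{lemm} \label{bound}
Suppose it is forced that $w$ is adequate for $X$, and let $C = \Pow(\TC(\bar{w}))^N$. Then
\[ |X^\circ| < |\ext(C)|. \]
\end{lemm}
\begin{proof}
Assume that $|X^\circ| \geq |\ext(C)|$. One of the two alternatives in the definition of adequacy is forced.

Suppose first that $w$ is forced to be a weakly regular set containing $X$. The set $\{ \bar{y} : y \in w^\circ \}$ contains $\bar{X}$, and it is included in $\ext(C)$ because $\bar{w}$ is transitive in $N$. So there is a family $(y_x)_{x \in X^\circ}$ of elements of $w^\circ$ with
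\begin{equation} \label{enum}
\{ \bar{y}_x : x \in X^\circ \} = \{ \bar{y} : y \in w^\circ \}.
\end{equation}
By Remark \ref{relations},
\[ R = \big( \, \{ \langle x, y_x \rangle : x \in X^\circ \}, \ (\bar{X} \times \bar{w})^N \, \big) \]
is forced to be a total relation from $X$ to $w$. Weak regularity gives a $b \in w^\circ$ with $\Vdash (\forall x \in X) \, (\exists y \in b) \, \langle x, y \rangle \in R$. At the lower node $y_x$ is the only successor of $x$, so $y_x \in b^\circ$, and therefore $\bar{y}_x \mathrel{E} \bar{b}$, for every $x \in X^\circ$. But by (\ref{enum}) one of the $\bar{y}_x$ is $\bar{b}$. Thus $\bar{b} \mathrel{E} \bar{b}$, contradicting Foundation in $N$.

Suppose next that $w$ is forced to be a weakly initial set of covers of $X$. Choose a surjection $g: X^\circ \to \ext(C)$, write $c_x = (\emptyset, g(x))$, and put
\[ Y = \big( \, \{ \langle x, c_x \rangle : x \in X^\circ \}, \ (\bar{X} \times C)^N \, \big). \]
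The first projection $q: Y \to X$ is forced to be a cover. So there are $p: Z \to X$ in $w^\circ$ and $h: Z \to Y$ with $qh = p$. Given $x \in X^\circ$, take $z \in Z^\circ$ above $x$. Then $h(z)$ is $\langle x, c_x \rangle$, this being the only element of $Y^\circ$ above $x$, and so the second coordinate of $\bar{h}(\bar{z})$ is $g(x)$. Since $g$ is surjective, the second coordinate of $\bar{h}$ maps $\bar{Z}$ onto $C$ in $N$. But $\bar{Z}$ is the domain of a member of $\bar{w}$ and hence a subset of $\TC(\bar{w})$. This contradicts Cantor's theorem in $N$.
\end{proof}

\section{Proof of the main theorem}

We argue in $\ZFC$, with arbitrarily large inaccessibles for the third part. Suppose, towards a contradiction, that $s = \{ w : \varphi(w) \}$ is a set. Put $S = \Pow(\TC(s))$ and fix an infinite cardinal $\lambda \geq |S|$. Then
\begin{equation} \label{small}
\forall w \, \big( \, \varphi(w) \to \Pow(\TC(w)) \subseteq S \, \big).
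\end{equation}
The intuitionistic proof that we are given involves only finitely many formulas, so its soundness for our Kripke models can be proved in $\ZFC$. It remains to choose $N$ so that (\ref{small}) conflicts with Lemma \ref{bound}.

\subsection{The natural numbers}

Let $V[G]$ be a generic extension for the poset $\mathbb{P}$ of finite partial functions from $\omega$ to $\lambda$. It satisfies $\ZFC$ in the language with a predicate for $V$, and $S$ is countable in it (see \cite{jech03}). We carry out the construction of Section 3 inside $V[G]$, taking for $N$ the \emph{ground model} $(V, \in)$.

Conditions (N1) and (N2) are clear. For (N3), let $f: \mu \to V$ be a function in $V[G]$, with name $\dot{f}$. Its range is included in
\[ \{ v : \mbox{some } p \in \mathbb{P} \mbox{ forces } \dot{f}(\check{\alpha}) = \check{v} \mbox{ for some } \alpha < \mu \}, \]
which is a set in $V$ of size at most $\mu \cdot \lambda$ there.

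\begin{proof}[Proof of Theorem \ref{main}, part 1]
By Propositions \ref{izf}, \ref{rea} and \ref{amc} there is a $w \in K$ which is forced to satisfy $\varphi$ and to be adequate for $\hat{\omega}$. By persistence $\varphi(\bar{w})$ holds in $V$. So by (\ref{small}) the set $C$ of Lemma \ref{bound} is a subset of $S$, and therefore countable in $V[G]$. As $\hat{\omega}^\circ$ is infinite, this contradicts the lemma. We have shown that $\mathbb{P}$ forces a contradiction, which is impossible.
\end{proof}

\subsection{Baire space}

For the other two parts we need a model with choice principles, and we stay in $V$. Let $I$ be the set of finite subsets of $\lambda$, and let $\mathcal{U}$ be an ultrafilter on $I$ containing $\{ i \in I : \alpha \in i \}$ for every $\alpha < \lambda$. We take for $N$ the ultrapower $V^I / \mathcal{U}$, and write $j: V \to N$ for the diagonal embedding. By \L{}o\'s's theorem $j$ is elementary, so (N1) holds. Every $E$-member of $[f]$ is represented by a function from $I$ to $\bigcup \mathrm{ran}(f) \cup \{ \emptyset \}$, which gives (N2). Condition (N3), with $\nu = j(\mu)$, follows from the next lemma.

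\begin{lemm} \label{extend}
If $g: J \to N$ is a function on a set $J$, then $N$ contains a function $F$ with domain $j(J)$ such that $F(j(t)) = g(t)$ for all $t \in J$.
\end{lemm}
\begin{proof}
Choose representatives $g(t) = [f_t]$, and let $F$ be represented by the map sending $i \in I$ to the function $t \mapsto f_t(i)$.
\end{proof}

\begin{prop} \label{choice}
$\PA$ and $\RDC$ are forced.
\end{prop}
\begin{proof}
For an ordinal $\alpha$ put $\hat{\alpha} = (\{ \hat{\beta} : \beta < \alpha \}, j(\alpha))$. This agrees with our earlier notation for $\alpha \leq \omega$.

Let $X \in K$. If $\bar{X}$ is empty in $N$, then $X$ is the empty set of the model, which is projective. Otherwise, enumerate $X^\circ$ as $(x_\alpha)_{\alpha < \delta}$. By Lemma \ref{extend} there is a function on $j(\delta)$ in $N$ which sends each $j(\alpha)$ to $\bar{x}_\alpha$. Working in $N$, we replace its values outside $\bar{X}$ by a fixed element of $\bar{X}$ and then append an enumeration of $\bar{X}$. The result is a surjection $\bar{p}: \pi \to \bar{X}$, for some ordinal $\pi \geq j(\delta)$ of $N$, which still sends $j(\alpha)$ to $\bar{x}_\alpha$. Together with $\hat{\alpha} \mapsto x_\alpha$ it forms a cover of $X$ with domain
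\[ P = (\{ \hat{\alpha} : \alpha < \delta \}, \pi). \]
To see that $P$ is projective, let $q: Y \to P$ be forced to be a cover and choose $y_\alpha \in Y^\circ$ above $\hat{\alpha}$. Take $F$ with $F(j(\alpha)) = \bar{y}_\alpha$ for all $\alpha < \delta$. By choice in $N$, the map $\bar{q}$ has a section which agrees with $F$ at every $\xi < j(\delta)$ for which $F(\xi)$ is an element of $\bar{Y}$ above $\xi$. This includes every $j(\alpha)$, so this section and $\hat{\alpha} \mapsto y_\alpha$ are the components of a section of $q$.

For $\RDC$, suppose that $\theta(a)$ and $\forall x \, (\theta(x) \to \exists y \, (\theta(y) \land \psi(x, y)))$ are forced. By $\RDC$ in $V$ there is a sequence $(x_n)_{n \in \omega}$ in $K$ with $x_0 = a$ such that $\theta(x_n)$ and $\psi(x_n, x_{n+1})$ are forced for all $n$. Take $F$ with $F(j(n)) = \bar{x}_n$, and consider in $N$ the condition
\[ \theta(F(k+1)) \land \psi(F(k), F(k+1)) \]
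on a natural number $k$. By persistence it holds for each $k = j(n)$. If it fails somewhere, let $k$ be the least failure in $N$. Then $k$ lies above every $j(n)$ and $\theta(F(k))$ holds, so by $\RDC$ in $N$ we can change $F$ above $k$ so that the condition holds everywhere. With this $F$, the required function is $(\{ \langle \hat{n}, x_n \rangle : n \in \omega \}, F)$.
\end{proof}

\begin{prop} \label{universes}
If there are arbitrarily large inaccessible cardinals, then $\UA$ is forced.
\end{prop}
\begin{proof}
For an inaccessible $\kappa > \lambda$ define $A$ by
\[ A^\circ = \{ x \in K : \bar{x} \mathrel{E} j(V_\kappa) \mbox{ and } |\tc(x)| < \kappa \}, \qquad \bar{A} = j(V_\kappa). \]
As in Proposition \ref{rea}, $A^\circ$ is a set, and any given element of $K$ belongs to it once $\kappa$ is large enough. In $N$ the set $\bar{A}$ is a universe. At the lower node $A$ is clearly transitive, contains $\hat{\omega}$, and is closed under pairs and unions.

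For regularity, given $a \in A^\circ$ and $R$, we form $b$ as in Proposition \ref{rea}, now taking $u$ of size at most $j(|a^\circ|) < j(\kappa)$ in $N$. Then $\bar{b} \mathrel{E} j(V_\kappa)$ because $j(\kappa)$ is inaccessible in $N$, and $|\tc(b)| < \kappa$ because $\kappa$ is regular.

For power sets, let $x \in A^\circ$. As $|I| < \kappa$, we have $\bar{x} \mathrel{E} j(V_\gamma)$ for some $\gamma < \kappa$. If $\Vdash y \subseteq x$, then $y^\circ \subseteq x^\circ$ and $\bar{y} \mathrel{E} j(V_\gamma)$, so there are at most $2^{|x^\circ|} \cdot |V_\gamma|^\lambda < \kappa$ such $y$. Hence the power set of $x$ belongs to $A^\circ$.
\end{proof}

The reason for our choice of ultrafilter is the following count.

\begin{lemm} \label{count}
Let $B \in K$ be the Baire space of the model. Then
\[ |B^\circ| \geq 2^\lambda \geq |\ext(j(S))|. \]
\end{lemm}
\begin{proof}
The second inequality holds because $|S^I| \leq \lambda^\lambda = 2^\lambda$. For the first, choose injections $e_i: \Pow(i) \to \omega$ for $i \in I$, and associate to $J \subseteq \lambda$ the natural number $k_J$ of $N$ represented by $i \mapsto e_i(J \cap i)$. If $\alpha$ belongs to exactly one of $J$ and $J'$, then the representatives of $k_J$ and $k_{J'}$ differ at every $i$ containing $\alpha$. So the $k_J$ are distinct.

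Let $F_J$ be the characteristic function of $\{ k_J \}$ on $\omega^N$, formed in $N$. Its value at each $j(n)$ is $j(0)$ or $j(1)$, so by Remark \ref{relations} it is the upper component of a function from $\hat{\omega}$ to $\hat{\omega}$. This gives $2^\lambda$ distinct elements of $B^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2 and 3]
By Propositions \ref{izf}, \ref{rea} and \ref{choice}, and for the third part Proposition \ref{universes}, there is a $w \in K$ which is forced to satisfy $\varphi$ and to be adequate for $B$. Then $N \models \varphi(\bar{w})$. Applying $j$ to (\ref{small}), we find that the set $C$ of Lemma \ref{bound} is a subset of $j(S)$ in $N$. So $|\ext(C)| \leq |B^\circ|$ by Lemma \ref{count}, and this contradicts Lemma \ref{bound}.
\end{proof}

\section{Comparison with related work}

A construction of Aczel \cite{aczel86} shows that the form of Theorem \ref{main} cannot be improved in two natural directions. For a transitive set $c$, let $H(c)$ be the least class which contains the range of every function $f: d \to H(c)$ with $d \in c$. This inductive definition is bounded, so $\CZF + \REA$ proves that $H(c)$ is a set. It is transitive and includes $c$. Each of its members is the image of a member of $c$, so it satisfies the regularity condition for all relations $R$ which are \emph{functions}. The functional version of $\REA$ therefore does have definable witnesses in $\CZF + \REA$, and it is essential in Lemma \ref{bound} that $R$ is many-valued at the upper node. Moreover, under countable choice $H(\omega \cup \{ \omega \})$ is a definable regular set containing $\omega$. So in the second part of the theorem Baire space cannot be replaced by $\omega$.

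The same distinction between functions and relations arises for large sets. Moczyd\l{}owski \cite{moczydlowski07} has extended $\IZF_R$ by inaccessible sets whose closure conditions are modelled on Replacement, and this extension keeps the existence property. A universe in our sense is regular and contains Baire space, so the third part of Theorem \ref{main} shows that none can be defined.

Kripke models were already used by Friedman and \v{S}\v{c}edrov \cite{fs85} to refute the existence property for $\IZF$, with an instance of Collection as the counterexample. Swan \cite{swan14} works with realizability models instead. The construction in Section 3 is a case of the familiar operation of adding a new root to a model, known to topos theorists as glueing; Iemhoff and Passmann \cite{ip23} study it for set theories. Ultrapowers appear at the later nodes of Kripke models for $\IZF$ in the work of Lubarsky, for instance in \cite{hl16}. The count in Lemma \ref{count} is the classical computation of the size of a regular ultrapower from \cite{fms62}. Finally, the first half of Lemma \ref{bound} is a relative of the cofinality argument by which Rathjen and Lubarsky \cite{rl03} showed, from large cardinals, that $\ZF$ does not prove $\REA$. What we add is that in a glued model such an argument can defeat all candidates below any prescribed size, while the axioms remain valid and the theory of the upper node is unchanged.

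\section{Conclusion and open questions}

We have seen that $\REA$, $\AMC$ and $\PA$ each destroy the existence property of the usual constructive and intuitionistic set theories, already for their simplest nontrivial instances.

Our upper node is classical, and $\CZF$ with classical logic is $\ZF$. This is why Corollary \ref{maincor} assumes the consistency of $\ZF$. For a theory as weak as $\CZF + \REA$ one would like to do without this assumption, but we do not know how.

Since our models satisfy Power Set, they also say nothing about those consequences of $\REA$ which Power Set makes trivial. For example, $\CZF + \REA$ proves that every inductively generated formal space has a set presentation. We do not know whether it can define such a presentation for formal Baire space.

\end{document}
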